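\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
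\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[BMO Solvability and Weak-$A_\infty$]{BMO Solvability is Equivalent to the Weak-$A_\infty$ Property of Caloric Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BMO, Dirichlet problem, caloric measure, parabolic measure, weak-$A_\infty$, Carleson measures, Ahlfors-David regularity}

\begin{abstract}
Let $\Omega\subset\ree$ be an open set whose quasi-lateral boundary is parabolic Ahlfors-David regular. We prove that the heat equation is BMO-solvable in $\Omega$ if and only if caloric measure belongs to weak-$A_\infty$. No backwards or forwards in time thickness, Corkscrew condition or connectivity is assumed. This removes the time-backwards hypothesis from a theorem of Genschaw and Hofmann, and establishes the converse which they left open. For operators with bounded measurable coefficients, in the same class of open sets, we show that weak-$A_\infty$ is equivalent to a Bloch type estimate for BMO data. In particular it follows from BMO-solvability, with an exponent inversely proportional to the solvability constant.
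\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{s1}

For a divergence form elliptic operator, quantitative absolute continuity of elliptic measure can be read off from the Dirichlet problem in two ways. One is solvability with data in $L^p$ for some finite $p$. The other is BMO-solvability, that is, a Carleson measure estimate for the gradient of the solution in terms of the BMO norm of the data. Dindo\v{s}, Kenig and Pipher \cite{DKP} proved that BMO-solvability characterizes the $A_\infty$ property in Lipschitz domains. Zhao \cite{Z} treated uniform domains with Ahlfors-David regular (ADR) boundary, and Dindo\v{s}, Petermichl and Pipher \cite{DPP} treated parabolic equations in Lipschitz type domains which vary in time.

When there are no Harnack chains, $A_\infty$ gives way to its non-doubling version, weak-$A_\infty$. Hofmann and Le \cite{HLe} showed that BMO-solvability implies weak-$A_\infty$ in any open set with ADR boundary. They obtained the converse for the Laplacian under an interior Corkscrew condition, by way of uniform rectifiability. Genschaw and Hofmann \cite{GH2} proved the first implication for parabolic operators. They assumed that the boundary is \emph{time-backwards} ADR, meaning that the earlier half of each surface cube carries a fixed share of its measure. They also assumed that the continuous Dirichlet problem is solvable, which Hidalgo-Palencia, Hutcheson and Kasel \cite{HHK} have since shown to be automatic. The converse for the heat equation was left open in \cite{GH2}.

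The work closest to that converse again passes through rectifiability. Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN} proved that the weak-$A_\infty$ property of caloric measure implies parabolic uniform rectifiability, if the boundary is ADR both backwards and forwards in time and $\Omega$ has interior Corkscrews. Bounded caloric functions then satisfy Carleson measure estimates, by \cite{BHHLN}. Bortz, Hidalgo-Palencia, Hofmann and Warta \cite{BHHW} showed that these estimates, a corona decomposition of caloric measure, and parabolic uniform rectifiability are equivalent. Their background hypotheses are ADR, interior Corkscrews, and a capacity density condition in both time directions.

Our purpose is to prove the theorem of \cite{GH2} and its converse, with ADR as the only geometric hypothesis. We write $H:=\partial_t-\lc$ for the heat operator, where $\lc$ is the spatial Laplacian, and we also consider
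\begin{equation}\label{eqL}
L:=\partial_t-\dv A(X,t)\nabla,\qquad \lambda|p|^2\le \langle Ap,p\rangle,\quad \|A\|_{L^\infty}\le\lambda^{-1},
\end{equation}
where $A$ is real and measurable, and need not be symmetric.

We describe the notions which enter the theorems; full definitions are given at the end of this section. Let $\Sigma$ be the quasi-lateral boundary of $\Omega$, with surface measure $\sigma$, and set $\delta:=\dist(\cdot,\Sigma)$. Let $T_{min}$ and $T_{max}$ be the infimum and supremum of the time co-ordinate on $\Omega$, and put
\[R(t):=\min\Big(\diam\Sigma,\ \sqrt{t-T_{min}}/(4\sqrt n)\Big).\]
A cube $Q_r(x,t)$ is \emph{admissible} if $(x,t)\in\Sigma$ and $0<r<R(t)$. For $f\in C_c(\Sigma\cap\{t>T_{min}\})$, let $u_f(\bX):=\int_\Sigma f\,d\omega^{\bX}$ be the solution with lateral data $f$ and zero initial data. We measure $f$ by
\[\|f\|_*:=\|f\|_{BMO(\Sigma)}+\sup_{(x,t)\in\Sigma,\ t>T_{min}}\ \fint_{\Delta_{R(t)/2}(x,t)}|f|\,d\sigma,\]
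where the second term is omitted if $T_{min}=-\infty$.

We say that $L$ is \emph{BMO-solvable} in $\Omega$ if, for all such $f$ and all admissible $Q$,
\begin{equation}\label{car}
\frac1{\sigma(Q\cap\Sigma)}\iint_{Q\cap\Omega}|\nabla u_f|^2\,\delta\,d\bY\le N_0^2\,\|f\|_*^2 .
\end{equation}
We say that the \emph{Bloch estimate} holds if, for all such $f$ and all $\bX=(X,t)$ and $\bY$ in $\Omega$,
\begin{equation}\label{bloch}
|u_f(\bX)-u_f(\bY)|\le B\|f\|_*\quad\text{whenever}\quad 10\|\bX-\bY\|\le\delta(\bX)\le R(t)/10 .
\end{equation}
Finally, parabolic measure \emph{belongs to weak-$A_\infty$} if there are $C_0\geq1$ and $\theta\in(0,1)$ such that, for every admissible $Q$, with $\Delta=Q\cap\Sigma$,
\begin{equation}\label{wa}
\omega^{\bY}(F)\le C_0\Big(\frac{\sigma(F)}{\sigma(\Delta)}\Big)^{\theta}\omega^{\bY}(2\Delta),\qquad F\subset\Delta\ \text{Borel},\quad \bY\in\Omega\setminus4Q .
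\end{equation}
By a covering argument, this is the conclusion of the main theorem of \cite{GH2}.

Our results are the following.

\begin{theorem}\label{tmain}
Let $\Omega\subset\ree$ be an open set whose quasi-lateral boundary is ADR. Then the heat operator is BMO-solvable in $\Omega$ if and only if caloric measure belongs to weak-$A_\infty$. The constants in either property depend only on $n$, ADR, and the constants in the other.
\end{theorem}

\begin{theorem}\label{tgen}
Let $\Omega$ be as in Theorem \ref{tmain}, and let $L$ be as in \eqref{eqL}.
\begin{enumerate}
\item BMO-solvability implies the Bloch estimate, with $B\le CN_0$. The Bloch estimate implies \eqref{wa} with $\theta=c/(1+B)$. Here $c$, $C$ and $C_0$ depend only on $n$, $\lambda$ and ADR.
\item Conversely, \eqref{wa} implies the Bloch estimate, with $B$ depending only on $n$, $\lambda$, ADR, $C_0$ and $\theta$.
\end{enumerate}
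\end{theorem}

For variable coefficients our converse stops at \eqref{bloch}. We derive the full estimate \eqref{car} from \eqref{wa} only for the heat operator.

\begin{remark}
The hypothesis of \cite{GH2} is stronger than \eqref{car} in two respects. First, it includes the term $|\partial_tu_f|^2\delta^3$ on the left. For the heat equation we recover this term as well. Second, it has $\|f\|_{BMO}$ in place of $\|f\|_*$. These agree if $T_{min}=-\infty$. If $T_{min}$ is finite, the extra term accounts for the zero initial data, and the converse would fail without it. Indeed, let $\Omega=U\times(0,1)$, with $U$ a ball, and $f_k:=\min(1,k^{-1}\log^+(e^{2k}t))$. Then $\|f_k\|_{BMO}\lesssim1/k$, while $u_{f_k}$ tends to the solution with lateral data $1$ and initial data $0$.
\end{remark}

\begin{remark}
In the setting of \cite{GH2}, weak-$A_\infty$ is equivalent to $L^p$ solvability for some $p<\infty$ \cite[Theorem 2.9]{GH1}. For the heat equation, both are therefore equivalent to BMO-solvability. In that setting the constants in Lemma \ref{holder} below do not depend on those in \eqref{wa}, and our proof gives $B\lesssim\sqrt{C_0}/\theta$. Thus the exponent in Theorem \ref{tgen}(1) has the correct order in $B$.
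\end{remark}

\begin{remark}
Testing on logarithms of maximal functions is the idea of \cite{DKP}, as adapted in \cite{HLe,GH2}. We replace the criterion of Bennewitz and Lewis \cite{BL,GH1}, which needs thickness of the boundary, by the John-Nirenberg inequality for continuous martingales. In the converse direction we dominate $\delta$ by sums of Green functions, as in the corona arguments of \cite{GMT,CHM}. The square function estimate for second derivatives of the Green function is of the kind used in \cite{LV,LN,BHMN}. The packing of the poles, for which we use Ramsey's theorem and no rectifiability, appears to be new. So does the fact that weak-$A_\infty$ itself forces backwards in time thickness (Lemmas \ref{ceiling} and \ref{holder}).
\end{remark}

The rest of this section fixes notation. Section \ref{s2} contains two lemmas on the diffusion attached to $L$. The two parts of Theorem \ref{tgen} are proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{tmain} is proved in Section \ref{s5}.

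\medskip\noindent{\bf Notation and Definitions.}
Boldface letters denote points of space-time, as in $\bX=(X,t)$. For spatial points, $|X|$ is the maximum norm. Distances refer to the metric $\|(X,t)\|:=\max(|X|,|t|^{1/2})$. Its open balls are the \emph{cubes} $Q_r(\bX)=Q(\bX,r)$, and $Q_r^-(\bX)$, $Q_r^+(\bX)$ are the parts of the cube strictly earlier and strictly later than $\bX$. A \emph{surface cube} is $\Delta_r(\bx):=Q_r(\bx)\cap\Sigma$, with $\bx\in\Sigma$. We write $f_\Delta:=\fint_\Delta f\,d\sigma$, and $\|f\|_{BMO}$ is the supremum of $\fint_\Delta|f-f_\Delta|\,d\sigma$ over surface cubes with $r<\diam\Sigma$. The Hardy-Littlewood maximal operator on $\Sigma$ is $\M$. Unless we say otherwise, $c$, $C$ and the constants in $\lesssim$, $\approx$ depend only on $n$, $\lambda$ and ADR.

\begin{definition}[{\bf Quasi-lateral boundary} \cite{GH2}]
The set $\Sigma$ is obtained from $\partial\Omega$ by deleting the points $\bx$ at time $T_{min}$ for which some $Q_\eps^+(\bx)$ lies in $\Omega$, and the points $\bx$ at time $T_{max}$ for which some $Q^-_\eps(\bx)$ lies in $\Omega$. It is closed, and it agrees with $\partial\Omega$ in $\{T_{min}<t<T_{max}\}$.
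\end{definition}

\begin{definition}[{\bf ADR}]
We say that $\Sigma\neq\emptyset$ is ADR, with surface measure $\sigma$, if $\sigma$ is a Borel measure on $\Sigma$ with $\sigma(\Delta_r(\bx))\approx r^{n+1}$ for all $\bx\in\Sigma$ and $0<r<\diam\Omega$.
\end{definition}

This covers both the measure of \cite{GH2}, built from time slices, and parabolic Hausdorff measure. ADR gives $\diam\Sigma\approx\diam\Omega$, so $R(t)\approx\sqrt{t-T_{min}}$ for $t\le T_{max}$. Also, if $I$ is an interval of length $\ell^2\le r^2$, then covering by cubes of radius $\ell$ gives
\begin{equation}\label{slab}
\sigma\big(Q_r\cap\{t\in I\}\big)\lesssim r^n\ell .
\end{equation}

\begin{definition}[{\bf Parabolic measure}]
Extend $A$ by the identity outside $\Omega$. By \cite{A}, $L$ has a H\"older continuous fundamental solution $\Gamma$, with total mass one, the reproducing property, and Gaussian upper and lower bounds depending only on $n$ and $\lambda$. It is the transition density of a strong Markov process with continuous paths,
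\[\xi_s=(\beta_s,t-s),\qquad \PP^{X,t}(\beta_s\in dY)=\Gamma(X,t;Y,t-s)\,dY .\]
Let $T$ be the exit time of $\xi$ from $\Omega$. Then $\omega^\bX$ is the law of $\xi_T$ under $\PP^\bX$, where $\xi_\infty:=\infty$. Functions on $\Sigma$ are extended by zero, so that $u_f(\bX)=\EE^\bX f(\xi_T)$.
\end{definition}

We use two standard properties of $\xi$. A weak solution evaluated along $\xi$ is a martingale until $\xi$ leaves a given relatively compact open subset of its domain. Also, $u_f$ is a continuous weak solution in $\Omega$ for every bounded Borel $f$. For smooth $A$ these follow from It\^o's formula and the strong Markov property, and they pass to general $A$ by mollification; see \cite{A,St}, and \cite{D} for the heat equation. In particular $u_f$ is the solution of the continuous initial-Dirichlet problem whenever that problem is solvable, so $\omega^\bX$ is the measure considered in \cite{GH2,HHK}.

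\section{Preliminaries}\label{s2}

The Gaussian upper bound gives
\begin{equation}\label{gauss}
\PP^{X,t}\Big(\sup_{s\le r^2}|\beta_s-X|\ge Kr\Big)\le Ce^{-cK^2},
\end{equation}
and also
\begin{equation}\label{far}
\PP^\bX\big(\xi\text{ meets }Q_r(\by)\big)\lesssim \big(r/\|\bX-\by\|\big)^n .
\end{equation}
To see \eqref{far}, we may suppose that $\|\bX-\by\|\ge4r$. The expected time spent in $Q_{2r}(\by)$ is then $\lesssim r^{n+2}\|\bX-\by\|^{-n}$, while it is $\gtrsim r^2$ after a visit to $Q_r(\by)$.

The first lemma is a single scale form of the Bourgain type estimate in \cite{GH1}.

\begin{lemma}\label{hit}
For each $K\ge1$ there are $c_K,C_K>0$ with the following property. Let $\bX=(X,t)\in\Omega$, and suppose that some $\by=(y,s)\notin\Omega$ satisfies $s\le t-r^2$ and $\|\bX-\by\|\le Kr$. Then $\PP^\bX(T\le t-s+r^2)\ge2c_K$. Moreover, with probability at least $c_K$, the process leaves $\Omega$ before it leaves $Q_{C_Kr}(\bX)$.
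\end{lemma}

\begin{proof}
The second assertion follows from the first and \eqref{gauss}. The first is trivial if $s-r^2\le T_{min}$. It follows from the Gaussian lower bound if $Q_{r/10}(\by)$ misses $\Omega$. In the remaining case $Q_{r/10}(\by)$ contains a point $\by'\in\Sigma$. Put $\Delta:=\Delta_{r/10}(\by')$ and $V:=\int_\Delta\Gamma(\cdot\,;\bz)\,d\sigma(\bz)$. Since $\Gamma(\bZ;\bz)\lesssim\|\bZ-\bz\|^{-n}$, ADR gives $V\lesssim r$ everywhere, and the lower bound gives $V(\bX)\gtrsim_Kr$. Now $V$ is a solution off $\overline\Delta$, and vanishes at infinity and at times before $s-r^2/2$. By optional stopping, $V(\bX)\le\sup V\cdot\PP^\bX(\xi\text{ meets }\overline\Delta)$.
\end{proof}

For bounded Borel $f$, define
\[S(f):=\sup_{\bX\in\Omega}\EE^\bX|f(\xi_T)-u_f(\bX)| .\]
Set $M_s:=u_f(\xi_s)$ for $s<T$, and $M_s:=f(\xi_T)$ for $s\ge T$. This is the martingale of conditional expectations of $f(\xi_T)$. It is continuous on $[0,\infty]$. Indeed, $T$ is the increasing limit of the exit times from an exhaustion of $\Omega$, and $\xi_T$ is the limit of the corresponding exit points, so L\'evy's theorem gives continuity at $T$.

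\begin{lemma}\label{mart}
Let $\bX\in\Omega$, and let $S>0$ satisfy $S\ge S(f)$. Then
\begin{equation}\label{jn}
\PP^\bX\big(\sup\nolimits_s|M_s-M_0|\ge2kS\big)\le2^{-k},\qquad k=0,1,2,\dots
\end{equation}
If $\tau$ is a stopping time and $\A$ is an event of probability at least $1-\eps\geq1/2$, then
\begin{equation}\label{abs1}
\big|\EE^\bX[(M_\tau-M_0)1_\A]\big|\le C\sqrt\eps\,S(f).
\end{equation}
In particular, if $|M_\tau-a|\le b$ on $\A$, for constants $a$ and $b$, then
\begin{equation}\label{abs2}
|u_f(\bX)-a|\le b+C\sqrt\eps\,S(f).
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$, \eqref{jn} is Doob's inequality. The general case follows by restarting the process when $|M_s-M_0|$ first equals $2(k-1)S$. Hence $\EE^\bX|M_\tau-M_0|^2\lesssim S(f)^2$. Since $M_\tau-M_0$ has mean zero, we may replace $\A$ by its complement in \eqref{abs1}, and apply the Cauchy-Schwarz inequality.
\end{proof}

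\section{Proof of Theorem \ref{tgen}, part (1)}\label{s3}

We first check that \eqref{car} implies \eqref{bloch}. Let $\bX,\bY$ be as in \eqref{bloch}, let $\delta=\delta(\bX)$, and let $t_1$ be the later of their two times. Then $Q^-_{\delta/2}(X,t_1)\subset\Omega$, and both points lie in the closure of $Q^-_{\delta/4}(X,t_1)$. By Moser's local bound \cite{M} and the Poincar\'e inequality for solutions,
\[|u_f(\bX)-u_f(\bY)|^2\lesssim\delta^{-n}\iint_{Q^-_{\delta/2}(X,t_1)}|\nabla u_f|^2\lesssim N_0^2\|f\|_*^2 .\]
In the last step we used \eqref{car} on the cube of radius $2\delta$ about a point of $\Sigma$ nearest to $\bX$.

From now on we assume \eqref{bloch}, with $B\ge1$. Fix $Q_0=Q_{r_0}(x_0,t_0)$ centered on $\Sigma$. For $f\in C_c(Q_0\cap\Sigma)$, set
\[\|f\|_0:=\|f\|_{BMO}+\sup_{Q\not\subset Q_0}\fint_{Q\cap\Sigma}|f|\,d\sigma ,\]
where the cubes $Q$ are centered on $\Sigma$. If $r_0/R(t_0)$ is small, then $\|f\|_*\le\|f\|_0$.

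\begin{proposition}\label{garsia}
If $r_0\le cR(t_0)$, then $S(f)\le CB\|f\|_0$ for all $f\in C_c(Q_0\cap\Sigma)$.
\end{proposition}

Let us grant this for the moment and deduce \eqref{wa}. Let $Q$ be a cube such that $Q_0:=4Q$ is as in the proposition. Let $F\subset\Delta=Q\cap\Sigma$ be compact, and let $\eta>\sigma(F)/\sigma(\Delta)$. Choose $g\in C_c(\Delta)$ with $1_F\le g\le1$ and $\int g\,d\sigma\le\eta\sigma(\Delta)$. Let $\widetilde\M g(\bx)$ be the supremum over $r>0$ of the averages of $g$ with respect to $(1-\|\bx-\by\|/r)_+\,d\sigma(\by)$. These averages are equicontinuous in $\bx$, so $\widetilde\M g$ is continuous. Also $g\le\widetilde\M g\approx\M g$. Put
\[f:=\log^+\big(\widetilde\M g/(C_1\eta)\big),\]
with $C_1$ so large that $f$ vanishes off $\frac32\Delta$. The theorem of Coifman and Rochberg \cite{CR} gives $\|\log\M g\|_{BMO}\le C$, and the weak type inequality gives $\int f\,d\sigma\lesssim\sigma(\Delta)$. Hence $\|f\|_0\le C$, and $S(f)\le S:=CB$.

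By the definition of $S(f)$,
\begin{equation}\label{zero}
u_f(\bX)\,\PP^\bX\big(f(\xi_T)=0\big)\le S,\qquad\bX\in\Omega .
\end{equation}
Let $\bY\in\Omega\setminus C_2Q$, with $C_2$ large. By \eqref{far} and \eqref{zero}, $u_f(\bY)\le2S$. Start the process at $\bY$, and let $\A$ be the event that $M$ reaches the value $2S$. When it first does so, the conditional probability that $f(\xi_T)>0$ is at least $1/2$, by \eqref{zero}. Thus $\PP^\bY(\A)\le2\omega^\bY(2\Delta)$. Restarting at that time and using \eqref{jn}, we get
\[\omega^\bY\big(f\ge2(k+1)S\big)\le2^{1-k}\omega^\bY(2\Delta).\]
Since $f\ge\log(1/(C_1\eta))$ on $F$, it follows that $\omega^\bY(F)\le C\eta^{c/B}\omega^\bY(2\Delta)$. Inner regularity extends this to Borel sets. Finally, any admissible surface cube is covered by boundedly many surface cubes which are smaller by a large fixed factor. Summing over them gives \eqref{wa}.

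\medskip
We turn to the proposition. For $\gamma>0$ put $\tn f:=\|f\|_0+\gamma\|f\|_\infty$. Let $B^*$ be the least constant such that $S(f)\le B^*\tn f$ on $C_c(Q_0\cap\Sigma)$. Then $B^*\le2/\gamma$, and it suffices to show that $B^*\le CB$, uniformly in $\gamma$.

\medskip\noindent{\bf Claim 1}: Let $\eps>0$ be small, and let $r_0/R(t_0)$ be small depending on $\eps$. Put $\Theta:=C_\eps B+C\sqrt\eps B^*$, for suitable $C_\eps$ and $C$. For each $\bX\in\Omega$, one of the following holds:
\begin{itemize}
\item $|u_f(\bX)|\le\Theta\tn f$ for all $f\in C_c(Q_0\cap\Sigma)$;
\item there is a surface cube $\Delta'$ such that $|u_f(\bX)-f_{\Delta'}|\le\Theta\tn f$ for all $f\in C_c(Q_0\cap\Sigma)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{garsia}]
Given $\bX$ and $f$, let $a:=0$ in the first case, and $a:=f_{\Delta'}$ in the second. The function $|f-a|-|a|$ lies in $C_c(Q_0\cap\Sigma)$ and has norm at most $2\tn f$. Applying Claim 1 to it gives $\EE^\bX|f(\xi_T)-a|\le(1+2\Theta)\tn f$. Hence $B^*\le2+4\Theta$. We fix $\eps$ so small that the term $C\sqrt\eps B^*$ can be absorbed.
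\end{proof}

\begin{proof}[Proof of Claim 1]
Let $\tn f=1$. We write $a\simeq b$ if $|a-b|\le C_\eps B+C\sqrt\eps B^*$. By \emph{chaining} we mean using \eqref{bloch} at most $C_\eps$ times. All chains will lie in $C_\eps Q_0$, where \eqref{bloch} is available. The geometric choices below do not depend on $f$.

\smallskip\noindent\emph{Step 1: funnels.} Let $\F_r:=\{(Y,s):|Y|^4<-r^2s<r^4\}$. Let $0\le w\le1$, $h:=w^3$ and $N\ge1$, and start the process at a point
\begin{equation}\label{start}
(Y,-w^4-N^2h^2),\qquad\text{where } |Y|\le w\ \text{ and }\ w^4+N^2h^2\le1/2 .
\end{equation}
After time $s$, the spatial distance from $Y$ to the side of $\F_1$ is at least
\[b(s):=(w^4+N^2h^2+s)^{1/4}-w\gtrsim\min\big(s^{1/4},(N^2h^2+s)/h\big).\]
By \eqref{gauss}, the probability that $|\beta_s-Y|\ge b(s)/2$ for some $s\in(0,s_0]$ is at most
\[C\sum_{s=2^{-k}s_0}\frac{\sqrt s}{b(s/2)}\lesssim\sum_{s=2^{-k}s_0}\Big(s^{1/4}+\frac{h\sqrt s}{N^2h^2+s}\Big)\lesssim s_0^{1/4}+\frac1N .\]
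Fix $s_0\le1/4$ and $N$ so that this is less than $\eps$. Then, with probability at least $1-\eps$, the process stays in $\F_1$ for $0<s\le s_0$, and $\xi_{s_0}$ lies in a compact subset of $\F_1$ depending only on $\eps$. The case $w=0$ is that of the vertex.

Let $r\in(0,\infty]$ be maximal with $\bX+\F_r\subset\Omega$. If $\bX\notin N_1Q_0$, with $N_1=N_1(\eps)$ large, then $\omega^\bX(Q_0)\le\eps$ by \eqref{far}. The same is true if $\bX\in N_1Q_0$ and $s_0r^2\ge2N_1^2r_0^2$, since then with probability at least $1-\eps$ the process survives until it is earlier than $Q_0$. In these cases $u_f(\bX)\simeq0$, by \eqref{abs2}.

\smallskip\noindent\emph{Step 2: the touching point.} In the remaining case the funnel lies in $C_\eps Q_0$. Translate and dilate so that $\bX=0$ and $r=1$. The closure of $\F_1$ contains a point $\bz=(z,t_z)\in\Sigma$. Write $t_z=-w^4$, so that $0<w\le1$ and $|z|\le w$, and let $h:=w^3$. For $0<s\le h/2$, put
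\[X_s:=(1-s/w)z,\qquad\bX_s:=(X_s,t_z+s^2/2).\]
Since $(w-s/2)^4\le w^4-hs/2\le w^4-s^2$, we have
\begin{equation}\label{future}
\{|Y-X_s|<s/2\}\times(t_z,t_z+s^2)\subset\F_1\subset\Omega .
\end{equation}
We assert that
\begin{equation}\label{anchor}
u_f(0)\simeq u_f(0,-1/2)\simeq u_f(\bX_{h/2}).
\end{equation}
By Step 1, chaining within $\F_1$, and \eqref{abs2}, we have $u_f\simeq u_f(0,-1/2)$ at every point of the form \eqref{start}. This gives the first relation. If $w^4+N^2h^2\le1/2$, we chain from $\bX_{h/2}$ backwards in time to $(X_{h/2},-w^4-N^2h^2)$, staying at distance at least $h/4$ from $\partial\F_1$, and the second relation follows. Otherwise $h\ge c_\eps$, and we chain directly from $\bX_{h/2}$ to $(0,-1/2)$.

\smallskip\noindent\emph{Step 3: splitting the data.} Let $r_1:=c\eps h$ and $\Delta':=\Delta_{4r_1}(\bz)$. Let $a:=f_{\Delta'}$ if $Q_{4r_1}(\bz)\subset Q_0$, and $a:=0$ otherwise. In both cases $\fint_{\Delta'}|f-a|\,d\sigma\le1$. Let $\phi$ be a $C/r_1$-Lipschitz cutoff, equal to $1$ on $Q_{r_1}(\bz)$ and supported in $Q_{2r_1}(\bz)$. Put
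\[f_2:=(f-a)\phi,\qquad f_1:=f-f_2 .\]
Both functions lie in $C_c(Q_0\cap\Sigma)$, and $\tn{f_1}+\tn{f_2}\le C$. Indeed, $|f_2|$ has bounded averages on surface cubes of radius at least $r_1$. On a surface cube of radius $\ell<r_1$ which meets $\supp\phi$, the mean of $f-a$ is $O(\log(2r_1/\ell))$, and $\phi$ oscillates by $O(\ell/r_1)$. Such a cube can leave $Q_0$ only if $a=0$, and then $|f_2|\le|f|$.

By \eqref{far} and \eqref{abs2}, $u_{f_2}(\bX_{h/2})\simeq0$. By \eqref{future}, we can chain along the curve $\bX_s$. In view of \eqref{anchor}, it remains to find some $s\in[c_\eps h,h/2]$ with
\begin{equation}\label{goal}
u_{f_1}(\bX_s)\simeq a .
\end{equation}

\smallskip\noindent\emph{Step 4: thick and thin scales.} Note that $f_1=a$ on $\Delta_{r_1}(\bz)$. Let $J_0$ be a large constant depending only on $n$ and ADR, and let $K\ge10J_0$ be large depending on $\eps$. Call a scale $\ell$ \emph{thin} if
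\[Q_{K\ell}(\bz)\cap\{t<t_z-\ell^2\}\subset\Omega ,\]
and \emph{thick} otherwise. By Lemma \ref{hit}, there are $K'\geq K$ and $c'>0$, depending on $K$, such that the following holds for each thick $\ell\le r_1$. The process started in $\Omega\cap\overline{Q_{\ell/2}(\bz)}$ leaves $\Omega$ before $Q_{K'\ell}(\bz)$, with probability at least $c'$. Choose $m$ with $(1-c')^m\le\eps$, and let $\ell_i:=(2K')^{-i}r_1$ for $1\le i\le m$.

If every $\ell_i$ is thick, take $s=\ell_m/2$. The strong Markov property gives $\omega^{\bX_s}(\Delta_{r_1}(\bz))\ge1-\eps$, and \eqref{goal} follows from \eqref{abs2}.

Suppose that some $\ell=\ell_i$ is thin, and take $s=J_0\ell$. We observe that the column
\[\{|Y-X_s|<s/4\}\times(t_z-s^2,t_z+s^2)\]
lies in $\Omega$. If not, it contains a point $\by\in\Sigma$. By thinness and \eqref{future}, $\by$ and all of $\Delta_{s/4}(\by)$ lie in the slab $t_z-\ell^2\le t\le t_z$. For $J_0$ large this contradicts \eqref{slab} and ADR. Chaining through the column, we find that
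\[|u_{f_1}-u_{f_1}(\bX_s)|\le C_\eps B\quad\text{on}\quad\{|Y-z|\le K\ell/2\}\times\{t_z-s^2\}.\]
Start the process at $\bX_s$, let $\tau:=\min(T,3s^2/2)$, and let $M$ be the martingale of $f_1$. Let $\A$ be the event that $|\beta-X_s|\le K\ell/4$ up to time $3s^2/2$. We choose $K$ so that $\A$ has probability at least $1-\eps$. On $\A\cap\{T\le3s^2/2\}$ we have $M_\tau=a$. By Lemma \ref{hit} with $\by=\bz$, this event has probability at least some $c>0$ independent of $\eps$. On the rest of $\A$ we have $|M_\tau-M_0|\le C_\eps B$. Thus \eqref{abs1} gives
\[c\,|a-u_{f_1}(\bX_s)|\le C_\eps B+C\sqrt\eps B^*,\]
which is \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{tgen}, part (2)}\label{s4}

In this section and the next we assume \eqref{wa}, and constants may depend on $C_0$ and $\theta$.

An ADR boundary may contain pieces of hyperplanes $\{t=t_*\}$, and a solution does not feel such a piece at earlier times. We therefore use a distance which ignores them. For $\bX\in\Omega$, let $W_r(\bX)$ be the component of $\Omega\cap Q_r(\bX)$ containing $\bX$. Call it a \emph{box} if
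\[W_r(\bX)=Q_r(\bX)\cap\{t<t_*\}\quad\text{for some }t_* .\]
If a box is not the whole cube, then $Q_r(\bX)\cap\{t=t_*\}\subset\partial\Omega$, and we call this set its \emph{ceiling}. Define
\[\rho(\bX):=\sup\{r:W_r(\bX)\text{ is a box}\}\in(0,\infty].\]
If $\bY$ lies in a box $W_r(\bX)$, then $\rho(\bY)\ge r-\|\bX-\bY\|$. Using this with the roles of the two points reversed, we see that
\begin{equation}\label{lip}
\rho(\bY)\le\max\big(2r,\rho(\bX)+r\big)\quad\text{if a curve in }\Omega\cap\overline{Q_r(\bX)}\text{ joins }\bX\text{ to }\bY .
\end{equation}
In particular $\rho$ is continuous, and it varies by at most $\rho(\bX)/10$ from $\rho(\bX)$ on $W_{\rho(\bX)/10}(\bX)$. We also have
\begin{equation}\label{rhodelta}
\rho(X,t)\ge\min\big(\delta(X,t),\sqrt{t-T_{min}}\big),\qquad\rho(\xi_s)\le\|\xi_s-\xi_T\|\quad\text{for }s<T .
\end{equation}
Thus $\delta\le\rho$ in admissible cubes. Where $\rho=\infty$, the process never leaves $\Omega$ and $u_f=0$. We disregard such points.

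\begin{lemma}\label{ceiling}
There is a constant $K$ such that $W_r(\bX)$ is a box whenever $\bX\in\Omega$ and $Q^-_{Kr}(\bX)\subset\Omega$.
\end{lemma}

\begin{proof}
For $\bY=(Y,s)$, consider the backward cones
\[\C(\bY,a,\ell):=\{(Z,t)\in Q^-_\ell(\bY):|Z-Y|<a\sqrt{s-t}\}.\]
We first show that, for suitable large constants $a$ and $K_1$,
\begin{equation}\label{widen}
\bY\in\Omega\ \text{ and }\ \C(\bY,a,K_1\ell)\subset\Omega\quad\Longrightarrow\quad\C(\bY,2a,\ell)\subset\Omega .
\end{equation}
The hypothesis implies that $R(s)\gtrsim K_1\ell$. Let $r\le K_1\ell/2$. In $Q_r(\bY)\setminus Q_{r/2}(\bY)$, the measure $\omega^\bY$ is carried by the part of $\Sigma$ in the slab $0\le s-t\le(r/a)^2$. Cover this part by boundedly many admissible cubes of radius $cr$. By \eqref{slab} and \eqref{wa},
\[\omega^\bY\big(Q_r(\bY)\setminus Q_{r/2}(\bY)\big)\le Ca^{-\theta}\,\omega^\bY\big(Q_{2r}(\bY)\setminus Q_{r/4}(\bY)\big).\]
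Sum this over the radii $2^{-k}r$ and fix $a$ large. We obtain $\omega^\bY(Q_r(\bY))\le\frac12\omega^\bY(Q_{2r}(\bY))$, and hence $\omega^\bY(Q_r(\bY))\lesssim r/(K_1\ell)$. On the other hand, if $\C(\bY,2a,\ell)\not\subset\Omega$, then Lemma \ref{hit} gives $\omega^\bY(Q_{C_{2a}\ell}(\bY))\ge c_{2a}$. For $K_1$ large these bounds are incompatible, and \eqref{widen} follows.

Now let $K:=4K_1a$, and normalize $\bX=0$, $r=1$. Let $U$ be the set of $\bY\in W_1(0)$ such that $\C(\bY,a,K/2)\subset\Omega$. It contains $0$, and it is relatively closed. It is also open, because for $\bY\in U$ the closure of the cone is a compact subset of $\Omega$. Indeed, its points with negative time lie in $Q_K^-(0)$. Its other points, apart from $\bY$, lie in $\C(\bY,2a,2a)$, which is contained in $\Omega$ by \eqref{widen}.

So $U=W_1(0)$. It follows that $W_1(0)=\{(Y,s)\in Q_1(0):s<\psi(Y)\}$, where
\[\psi(Z)\ge\psi(Y)-|Z-Y|^2/a^2\qquad\text{for all }|Y|,|Z|<1 .\]
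Such a function $\psi$ is constant.
\end{proof}

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ such that, for all $\bX\in\Omega$ and $r>0$,
\[\PP^\bX\big(\xi_s\notin Q_r(\bX)\text{ for some }s\le T\big)\le C\big(\rho(\bX)/r\big)^\alpha .\]
\end{lemma}

\begin{proof}
Let $r\ge\rho(\bX)$. We show that $\PP^\bX(T\le Cr^2)\ge c$. Put $\bX':=(X,t-r^2)$. If $\bX'\notin\Omega$, or if $Q^-_{3Kr}(\bX')\not\subset\Omega$, we apply Lemma \ref{hit}. Otherwise $W_{3r}(\bX')$ is a box. It does not contain $\bX$, since $\rho(\bX)<2r$. So it has a ceiling at a time $t_*\in(t-r^2,t)$, and by the Gaussian lower bound $\xi_{t-t_*}$ lies on this ceiling with probability at least $c$.

By \eqref{gauss}, the process therefore leaves $\Omega$ before $Q_{C'r}(\bX)$, with probability at least $c/2$. If it survives until it leaves that cube, then $\rho\le2C'r$ at that moment, by \eqref{lip}. The lemma follows by iteration.
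\end{proof}

\begin{proposition}\label{variance}
For all $f\in C_c(\Sigma\cap\{t>T_{min}\})$ and $\bX\in\Omega$,
\begin{equation}\label{var}
\EE^\bX|f(\xi_T)-u_f(\bX)|^2\le C\|f\|_*^2,\qquad\operatorname*{osc}_{W_{\rho(\bX)/4}(\bX)}u_f\le C\|f\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|f\|_*=1$, $\bX=(X,t)$ and $\rho=\rho(\bX)$. If $\rho<R(t)/10$, then $\delta(\bX)\le\rho$, and we let $a$ be the mean of $f$ over $\Delta_\rho(\hat\bx)$, where $\hat\bx\in\Sigma$ is nearest to $\bX$. Otherwise we let $a:=0$.

By \eqref{rhodelta} and Lemma \ref{holder}, $\omega^\bX$ gives no mass to $Q_\rho(\bX)$ or to $\infty$. Cover the part of $\Sigma\setminus Q_\rho(\bX)$ which is later than $T_{min}$ by surface cubes $\Delta_k$, centered at points $\by_k=(y_k,s_k)$ of this part, with radii
\[\tfrac1{100}\min\big(\|\by_k-\bX\|,R(s_k)\big).\]
We can arrange that the $2\Delta_k$ have bounded overlap. By \eqref{wa} and the John-Nirenberg inequality,
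\[\int_{\Delta_k}|f-f_{\Delta_k}|^2d\omega^\bX\lesssim C_0\theta^{-2}\omega^\bX(2\Delta_k).\]
Next, we have
\[|f_{\Delta_k}-a|\lesssim\log(2+\|\by_k-\bX\|/\rho).\]
If $\rho<R(t)/10$ and $\|\by_k-\bX\|\le R(s_k)$, this is the usual comparison of means. In the other cases $\|\by_k-\bX\|\gtrsim R(t)$, and $\Delta_k$ has radius comparable to $R(s_k)$. The second term of $\|f\|_*$ then bounds $|f_{\Delta_k}|$ and $|a|$ separately. At points $\by$ with time $T_{min}$ we have $f=0$ and $\|\by-\bX\|\ge R(t)$, so the same bound holds for $|f-a|$. Summing, and using Lemma \ref{holder},
\[\EE^\bX|f(\xi_T)-a|^2\lesssim C_0\theta^{-2}+\EE^\bX\log^2\big(2+\|\xi_T-\bX\|/\rho\big)\le C .\]
This gives the first estimate.

For the second, let $\bY\in W_{\rho/4}(\bX)$ and $\bX':=(X,t-\rho^2/4)$. Harnack's inequality \cite{M}, applied to the non-negative solution $\bZ\mapsto\EE^\bZ|f(\xi_T)-u_f(\bY)|$, gives
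\[|u_f(\bX')-u_f(\bY)|\lesssim\EE^\bY|f(\xi_T)-u_f(\bY)|\le C.\qedhere\]
\end{proof}

If $\delta(\bX)\le R(t)/10$, then $\Omega\cap Q_{\delta(\bX)}(\bX)$ is a box. Hence \eqref{var} contains \eqref{bloch}, and Theorem \ref{tgen} is proved.

\section{Proof of Theorem \ref{tmain}}\label{s5}

One direction is Theorem \ref{tgen}(1). For the other, let $L=H$ and assume \eqref{wa}. Let $G$ be the Green function, so that
\[\iint G(\bX,\bY)\chi(\bY)\,d\bY=\EE^\bX\int_0^T\chi(\xi_s)\,ds .\]

\begin{proposition}\label{pcar}
Suppose that $u$ is caloric in $\Omega$ and that, for all $\bX\in\Omega$,
\begin{equation}\label{input}
\iint G(\bX,\cdot)|\nabla u|^2\le1,\qquad|\nabla u(\bX)|\le1/\rho(\bX).
\end{equation}
Then $\iint_{Q_r\cap\Omega}|\nabla u|^2\rho\le Cr^{n+1}$ for every admissible $Q_r$.
\end{proposition}

By It\^o's formula, $2\iint G(\bX,\cdot)|\nabla u_f|^2\le\EE^\bX|f(\xi_T)-u_f(\bX)|^2$. By \eqref{var} and interior estimates, $u_f/(C\|f\|_*)$ therefore satisfies \eqref{input}. Since $\delta\le\rho$, the proposition gives \eqref{car}, and with it Theorem \ref{tmain}. The term $|\partial_tu_f|^2\rho^3$ obeys the same bound. For this we use Fubini's theorem and the interior estimate $\rho^2|\partial_tu|^2(\bX)\lesssim\fint_{Q^-_{\rho/10}(\bX)}|\nabla u|^2$ where $\rho\le cr$, and the pointwise bound elsewhere. Note that the proposition also applies to all bounded caloric functions.

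The rest of the section is the proof of Proposition \ref{pcar}.

\subsection*{Reduction to an absorption estimate}
By Lemma \ref{holder}, we may fix $J\ge10$ such that
\begin{equation}\label{J}
\PP^\bX\big(\xi_s\in Q(\bX,J\rho(\bX)/2)\text{ for all }s\le T\big)\ge1/2,\qquad\bX\in\Omega .
\end{equation}
Call $Q_r(x,t)$ \emph{small} if $(x,t)\in\Sigma$ and $r\le R(t)/(10^3J)$. Let $\mu$ be the measure $|\nabla u|^2\rho\,d\bX$, restricted to $\{\gamma<\rho<\gamma'\}$, where $0<\gamma<\gamma'<\infty$. Let $\N$ be the supremum of $r^{-n-1}\mu(Q_r)$ over small cubes. It is finite, because $d\mu\le\rho^{-1}d\bX$ and $|Q_r\cap\{\delta\le\ell\}|\lesssim\ell r^{n+1}$. We shall prove that, for each $\eta\in(0,1/10)$ and each small $Q_r$,
\begin{equation}\label{absorb}
\mu(Q_r)\le(C_\eta+C\eta\N)\,r^{n+1},
\end{equation}
with $C$ independent of $\eta$, and both constants independent of $\gamma,\gamma'$. This gives $\N\le C$. An admissible $Q_r$ is covered by boundedly many small cubes and a set on which $\rho\gtrsim r$, so the proposition follows on removing the truncation.

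We rescale so that the cube in \eqref{absorb} is $Q_1=Q_1(0)$. We may suppose that $\gamma<1$. Put
\[\Omega_0:=\{\bX\in\Omega\cap Q_9:\rho(\bX)\le1\},\qquad[E]:=\iint_E\rho^{-1}d\bX ,\]
so that $\mu(E)\le[E]$, and $\delta\le\rho$ on $\Omega_0$.

\subsection*{Layers}
Choose a maximal family of points $\bZ_k$ such that the boxes $W_{\rho(\bZ_k)/100}(\bZ_k)$ are disjoint. The boxes of radius $\rho(\bZ_k)/20$ cover $\{\rho<\infty\}$, and the boxes $W_k$ of radius $\rho(\bZ_k)/10$ have bounded overlap. Restricting smooth bumps on the corresponding cubes to the $W_k$, and normalizing, we get a partition of unity $\{\phi_k\}$. It is smooth in $\Omega$ and up to the ceilings, and $|\nabla^p\partial_t^q\phi_k|\lesssim_{p,q}\rho^{-p-2q}$.

A \emph{profile} is a non-negative function $d$ on $\ree$ with Lipschitz constant at most $1/(8J)$. Its \emph{layer} and \emph{cutoff} are
\[\Lambda(d):=\{\bX\in\Omega_0:d/4\le\rho\le4d\},\qquad\varphi_d:=\sum_{\rho(\bZ_k)\ge d(\bZ_k)}\phi_k .\]
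Then $\varphi_d=1$ where $\rho\ge2d$, and $\varphi_d=0$ where $\rho\le d/2$. The \emph{shadow} of $E\subset\Omega_0$ is
\[E^\flat:=\Sigma\cap\bigcup_{\bY\in E}Q(\bY,J\rho(\bY)).\]
Observe that if $D$ is a profile and $\rho\le4D$ on $E$, then $E^\flat\subset\{D>0\}$.

\begin{lemma}\label{layer}
Let $d$ be a profile, let $E\subset\Lambda(d)$ be a Borel set, and let $\bX\in\Omega$. Then $[E]\lesssim\sigma(E^\flat)\lesssim1$, and
\begin{equation}\label{occ}
\iint_EG(\bX,\cdot)\rho^{-2}\lesssim\min\Big(\omega^\bX(E^\flat),\ \PP^\bX(\xi\text{ meets }E\text{ before }T)\Big).
\end{equation}
Moreover, if $\rho(\bX)\le\eps\,d(\bX)$, then
\begin{equation}\label{climb}
\PP^\bX\big(\xi\text{ meets }\{\rho\ge d\}\text{ before }T\big)\lesssim\eps^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We may take $E$ compact. For each $W_k$ which meets $E$, choose $\bY_k\in E\cap W_k$, and let $\rho_k:=\rho(\bY_k)$ and $P_k:=Q(\bY_k,J\rho_k)$. Since $d\approx\rho_k$ on $P_k$, the cubes $P_k$ have bounded overlap. Also $[W_k]\lesssim\rho_k^{n+1}\lesssim\sigma(P_k)$. This gives the first assertion.

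The process spends time at most $C\rho_k^2$ in $W_k$. After a visit to $E\cap W_k$, it leaves $\Omega$ through $P_k\cap\Sigma$ with probability at least $1/2$, by \eqref{J}. Hence
\[\iint_{E\cap W_k}G(\bX,\cdot)\rho^{-2}\lesssim\PP^\bX\big(\xi\text{ meets }E\text{ before }T,\ \xi_T\in P_k\cap\Sigma\big),\]
and \eqref{occ} follows by summing in $k$.

For \eqref{climb}, let $\eps\le1/4$. By \eqref{lip}, we have $\rho\le d(\bX)/2<d$ along the path while it stays in $Q(\bX,d(\bX)/4)$. Now use Lemma \ref{holder}.
\end{proof}

We can now dispose of the points near ceilings. Let $\Omega^\eta$ be the set of $\bX\in\Omega$ such that $Q(\bX,\eta\rho(\bX))\not\subset\Omega$. We have $|\nabla u(\bX)|^2\lesssim\fint_{Q^-_{\rho(\bX)/10}(\bX)}|\nabla u|^2$. For fixed $\bY$, the points $\bX\in\Omega^\eta$ with $\bY\in Q^-_{\rho(\bX)/10}(\bX)$ lie in $W_{\rho(\bY)/2}(\bY)$, within time $C\eta^2\rho(\bY)^2$ of its ceiling. So they form a set of measure $\lesssim\eta^2\rho(\bY)^{n+2}$. By Fubini's theorem,
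\begin{equation}\label{near}
\mu(Q_1\cap\Omega^\eta)\le C+C\eta^2\mu(Q_2)\le C+C\eta^2\N .
\end{equation}
The term $C$ accounts for the set $\{\rho\ge1/2\}$ and for the two layers at the edges of the truncation.

\subsection*{Potentials}
For non-negative $m\in C_c^\infty(\Omega)$, let $g:=\iint m(\bX)G(\bX,\cdot)\,d\bX$. Let $\phi$ be smooth in $\Omega$, bounded together with its derivatives, and zero outside a bounded set on which $\rho$ is bounded below. By \eqref{rhodelta}, $\phi(\xi_s)=0$ for $s$ near $T$. So It\^o's formula gives
\begin{equation}\label{dynkin}
\iint m\phi=\iint g\,H\phi .
\end{equation}
We may take for $\phi$ a test function in $Q(\bX,\rho(\bX)/2)$, restricted to the corresponding box. It follows that, if $g$ and $m$ are restricted to this box and extended by zero beyond its ceiling, then $g$ is a smooth solution of $-(\partial_t+\lc)g=m$ in the whole cube. Interior estimates for potentials will always be applied to these extensions. In particular $g$ vanishes to infinite order at ceilings.

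\subsection*{The stopping time construction}
For $\bY=(Y,s)\in\Omega_0\setminus\Omega^\eta$, let $r:=\eta\rho(\bY)$ and $P_\bY:=Q_{r/4}(Y,s+r^2/4)$. Let $m_\bY\geq0$ be a fixed smooth bump, rescaled to have support in $\frac12P_\bY$ and integral $\rho(\bY)^{n+1}$.

Let $\kappa,\eps_1>0$ be small, to be chosen depending on $\eta$. Put $d_0\equiv1$. Given $d_{j-1}$ and $g_1,\dots,g_{j-1}$, define
\begin{align*}
U_j&:=\big\{\bY\in(\Omega\cap Q_1)\setminus\Omega^\eta:\ \gamma<\rho<\kappa^3d_{j-1}\text{ and }g_i<\eps_1\rho\text{ at }\bY,\text{ for all }i<j\big\},\\
d_j(\bX)&:=\max\Big(\gamma\kappa^{3j},\ \sup_{\bY\in U_j}\Big(\rho(\bY)-\frac{\|\bX-\bY\|}{8J}\Big)\Big).
\end{align*}
Then $d_j$ is a positive profile, $d_j\le\kappa^3d_{j-1}$, and $\rho\le d_j$ on $U_j$.

Given $\bX\in U_j$, choose $\bY\in U_j$ which attains the supremum to within $\gamma$. Then $\|\bX-\bY\|<8J\rho(\bY)$ and $d_j(\bY)\le2\rho(\bY)$. By Vitali's lemma, there is a finite set $\mathcal Y_j$ of such points $\bY$ for which the cubes $Q(\bY,8J\rho(\bY))$ are disjoint and the cubes $Q(\bY,40J\rho(\bY))$ cover $U_j$. Put
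\[m_j:=\sum_{\bY\in\mathcal Y_j}m_\bY,\qquad g_j:=\iint m_j(\bX)G(\bX,\cdot)\,d\bX,\qquad\nu_j:=\iint m_j(\bX)\,\omega^\bX\,d\bX .\]
Then $\supp m_j\subset\Lambda(d_j)$, and $\|m_j\|_1=\sum_{\mathcal Y_j}\rho(\bY)^{n+1}\le C$ by ADR.

At a point of $U_j\setminus U_{j+1}$, either $g_j\ge\eps_1\rho$ or $\kappa^3d_j\le\rho\le d_j$. By \eqref{input} and Lemma \ref{layer},
\[\mu(U_j\setminus U_{j+1})\le\eps_1^{-1}\iint g_j|\nabla u|^2+C\log(1/\kappa)\le C\eps_1^{-1}+C\log(1/\kappa).\]
Also $\mu(Q_1\cap\{\rho\ge\kappa^3\})\le C\kappa^{-3}$, and the covering gives $\mu(U_j)\le C\N\|m_j\|_1$. In view of \eqref{near}, estimate \eqref{absorb} follows if $\|m_j\|_1\le\eta$ for some $j\le j_0$, where $j_0$ depends only on $\eta$ and the fixed constants. We therefore suppose that
\begin{equation}\label{contra}
\|m_j\|_1>\eta,\qquad1\le j\le j_0,
\end{equation}
and show that $j_0$ is bounded. \emph{From now on constants may depend on $\eta$}. They do not depend on $\kappa$, $\eps_1$ or $j_0$ unless we say so.

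For large $K$, define
\[F_j:=\{\bx\in\Sigma:\nu_j(Q_r(\bx))\le Kr^{n+1}\text{ for }0<r\le100J\},\qquad D_j:=\frac{\dist(\cdot,F_j)}{8J}.\]
The set $F_j$ is closed, and $\sigma(\Sigma\setminus F_j)\lesssim1/K$ by the weak type inequality. We shall use that
\begin{equation}\label{ac}
\nu_j\big(\Sigma\cap Q_{10J}\setminus F_i\big)\le\varpi(K)\quad\text{for all }i,j,\qquad\text{where }\varpi(K)\to0\text{ as }K\to\infty .
\end{equation}
Here $\varpi$ depends only on the fixed constants. To prove \eqref{ac}, let $E\subset\Sigma\cap Q_{10J}$, $\bY\in\mathcal Y_j$ and $\bX\in\supp m_\bY$. Use Lemma \ref{holder} outside $Q(\bX,N\rho(\bX))$. Cover the remaining part of $E\setminus Q(\bX,\rho(\bX))$ by surface cubes of radius $\rho(\bX)/10$, and use \eqref{wa} on each. This yields
\[\omega^\bX(E)\le CN^{-\alpha}+C_N\inf_{\Sigma\cap Q(\bY,2\rho(\bY))}(\M1_E)^\theta .\]
The sets $\Sigma\cap Q(\bY,2\rho(\bY))$ are disjoint and have measure $\gtrsim\rho(\bY)^{n+1}$. By Kolmogorov's inequality, $\nu_j(E)\le CN^{-\alpha}+C_N\sigma(E)^\theta$, and \eqref{ac} follows.

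The argument now rests on three claims. For a profile $D$, write
\[\mathcal S(D):=\{\bX\in\Omega\cap Q_4:D/4\le\rho\le1/10\}.\]

\medskip\noindent{\bf Claim 2}: On $\{\bX\in\Omega\cap Q_8:D_j/20\le\rho\le1/2\}$ we have
\begin{equation}\label{deriv}
|\nabla^p\partial_t^qg_j|\le C_{p,q}K\rho^{1-p-2q}.
\end{equation}
Moreover, if $w=g_i+sg_j$ with $0\le s\le1$, and $D=\max(D_i,D_j)$, then
\begin{equation}\label{energy}
\iint_{\mathcal S(D)}w|\nabla^2w|^2\le C_K .
\end{equation}

\noindent{\bf Claim 3}: There are $\eps_0,b>0$, independent of $\eps_1$ and of small $\kappa$, such that the sets
\[E_i:=\{|\nabla g_i|\ge2\eps_0,\ g_i\ge\eps_0\rho\},\qquad\Lambda_l:=\{\bX\in\Omega\cap Q_2:b\kappa d_l\le\rho\le\kappa d_l\}\]
satisfy $[E_i\cap\Lambda_l]\ge1$ whenever $i\le l\le j_0$.

\medskip
By Lemma \ref{layer}, $[\Lambda_l]\le n_0-1$ for some integer $n_0$ depending on $b$. By Claim 3 and inclusion-exclusion, among any $n_0$ indices less than $l$ there are two, $i<j$, such that
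\begin{equation}\label{overlap}
[E_i\cap E_j\cap\Lambda_l]\ge n_0^{-2}.
\end{equation}

\noindent{\bf Claim 4}: One can choose $\eps_1$, $K$, $\kappa$ and $c_*>0$, independently of $j_0$, so that \eqref{overlap}, with $i<j<l\le j_0$, implies
\[\iint_{\mathcal S(D_i)\cap V_{j,l}}g_i|\nabla^2g_i|^2\ge c_*,\qquad V_{j,l}:=\{\kappa^2d_l/4\le\rho\le4\kappa^2d_{j-1}\}.\]

Assuming the claims, we finish the proof. Color a triple $i<j<l$ red if it satisfies \eqref{overlap}, and blue otherwise. No set of $n_0+1$ indices has only blue triples. By Ramsey's theorem, for any $k$, once $j_0$ is large enough in terms of $k$ and $n_0$, there are indices
\[i<j_1<l_1<j_2<l_2<\dots<j_k<l_k\le j_0\]
all of whose triples are red. Each point lies in at most two of the sets $V_{j_a,l_a}$. So Claim 4 and \eqref{energy}, with $w=g_i$ and $D=D_i$, give $kc_*\le2C_K$. This bounds $k$, and hence $j_0$. It remains to prove the claims.

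\begin{proof}[Proof of Claim 2]
Let $\bX$ be in the stated set and $\rho=\rho(\bX)$. Then $\dist(\bX,F_j)\le160J\rho$. By \eqref{occ}, with a constant profile,
\[\iint_{W_{\rho/10}(\bX)}g_j\lesssim\rho^2\nu_j\big(Q(\bX,2J\rho)\big)\lesssim K\rho^{n+3}.\]
Since $|\nabla^p\partial_t^qm_j|\lesssim_{p,q}\rho^{-1-p-2q}$, interior estimates give \eqref{deriv}.

Put $e:=|\nabla w|^2$. Where $w_t=-\lc w$, we have $(\partial_t+\lc)e=2|\nabla^2w|^2$, and so
\[\dv(w\nabla e-e\nabla w)=2w|\nabla^2w|^2-we_t+ew_t,\qquad\dv(ww_t\nabla w)=ew_t+\tfrac12we_t-ww_t^2 .\]
Therefore
\begin{equation}\label{ident}
2w|\nabla^2w|^2+4ww_t^2=\dv\big(w\nabla e-e\nabla w-4ww_t\nabla w\big)+3\partial_t(we)
\end{equation}
off the supports of $m_i$ and $m_j$. Integrate against $\varphi:=\zeta\,\varphi_{D/8}\,\varphi_\eps\,(1-\varphi_{1/5})$, where $\eps>0$ is a constant, and $\zeta\in C_c^\infty(Q_5)$ is a cutoff equal to $1$ on $Q_4$. The bounds \eqref{deriv} hold on $\supp\varphi$.

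The supports of $m_i$ and $m_j$ lie in two layers, where both sides of \eqref{ident} are at most $C_K/\rho$. They contribute at most $C_K$. The vector field in \eqref{ident} is bounded by $C_K$, and $we\le C_K\rho$. Both vanish at ceilings, so we may integrate by parts. Finally, $|\nabla\varphi|+\rho|\varphi_t|$ is $O(1/\rho)$ on three layers and $O(1)$ elsewhere. By Lemma \ref{layer}, the total is at most $C_K$. Letting $\eps\to0$ gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Claim 3]
In this proof $K$ takes an auxiliary value, depending only on $\eta$ and the fixed constants. Write $g:=g_i$, and let $d:=20^{-k}\kappa d_l/J$, with $k\ge1$.

Start the process in $\supp m_i$, where $\rho>d$. By \eqref{J} and \eqref{rhodelta}, with probability at least $1/2$ it reaches a point $\bZ\in\Omega\cap Q_{5/4}$ at which $\rho=d$. It then spends expected time $\gtrsim\rho(\bZ)^2$ in $Q^-_{\rho(\bZ)/10}(\bZ)\subset\Lambda(d)$. By \eqref{contra},
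\[\iint_{\Lambda(d)\cap Q_{3/2}}g\rho^{-2}\ge c\eta .\]
The part where $\rho<D_i$ contributes at most $C\varpi(K)$, by \eqref{occ} and \eqref{ac}. The part where $g<c_1\rho$ contributes at most $Cc_1$. Fix $K$ large and $c_1$ small, so that these add up to at most $c\eta/2$. On the remaining part $g\lesssim\rho$, by \eqref{deriv}. The layers for different $k$ are disjoint. Hence the set $Z$ of points of $Q_{3/2}$ which lie in one of the first $k_0$ layers, and at which $\rho\ge D_i$ and $g\ge c_1\rho$, satisfies
\begin{equation}\label{Z}
[Z]\gtrsim k_0 .
\end{equation}

Let $\bY\in Z$ and $r:=\rho(\bY)$. Choose $s_1\in(0,1)$ so small that \eqref{deriv} gives $g\le c_1r/2$ wherever $D_i\le\rho=s_1r$. By \eqref{J}, there is a curve in $\Omega\cap Q(\bY,Jr/2)$ from $\bY$ to a first point at which $\rho=s_1r$. Along it $s_1r\le\rho\le Jr$, by \eqref{lip}. There are two possibilities.

Suppose that the curve meets $\{\rho=D_i\}$. Then $\Lambda(D_i)$ contains a half cube of radius $\approx r$, within distance $Jr$ of $\bY$, on which $\rho\approx r$.

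Suppose that it does not. Then \eqref{deriv} holds near the curve, and $g$ falls from at least $c_1r$ to $c_1r/2$ along an initial arc on which $g\ge c_1r/2$. Cover this arc by boundedly many cubes, centered on it, of radius $cr$, with $c$ so small that $g\ge c_1r/4$ on them. They lie in $\Omega$, since $g$ vanishes at ceilings. On one of them $g$ oscillates by $\gtrsim r$. So there is a point at which $g\gtrsim r$ and $|\nabla g|+r|g_t|\gtrsim1$. Near this point $g_t=-\lc g$ and $|\nabla^3g|\lesssim r^{-2}$. By Taylor's formula, $|\nabla g|\gtrsim1$ at a nearby point where still $g\gtrsim r$. By \eqref{deriv}, for suitable $\eps_0$ the set $E_i$ contains a cube of radius $\approx r$, within distance $Jr$ of $\bY$, on which $\rho\approx r$. This cube lies in $\Lambda_l$ if $b=cs_120^{-k_0}/J$.

In both cases the constants do not depend on $k_0$. Integrating over $\bY\in Z$ and using Fubini's theorem, we obtain
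\[[Z]\lesssim[\Lambda(D_i)]+[E_i\cap\Lambda_l]\lesssim1+[E_i\cap\Lambda_l].\]
By \eqref{Z}, the claim follows on taking $k_0$ large.
\end{proof}

\begin{proof}[Proof of Claim 4]
Write $g:=g_i$ and $v:=g_j$. The gradient of $g$ is small at the sources of $v$, and large on a substantial set which $v$ reaches. We shall show that this change costs energy.

\smallskip\noindent\emph{Step 1: the choice of $\eps_1$.} Let $\bY\in\mathcal Y_j$, so that $g(\bY)<\eps_1\rho(\bY)$. The function $g$ is a non-negative adjoint supersolution, and $P_\bY$ is later than $\bY$. So the weak Harnack inequality gives $\fint_{P_\bY}g\lesssim\eps_1\rho(\bY)$. Interior estimates bound all scaled derivatives of $g$ on $\frac34P_\bY$. By interpolation, $|\nabla g|\le\eps_0$ on $\frac12P_\bY$, if $\eps_1$ is small enough. We fix such an $\eps_1$.

Let $\Phi:\mathbb R^n\to[0,1]$ be smooth, equal to $0$ on the ball of radius $\eps_0$, and equal to $1$ outside the open ball of radius $2\eps_0$. Put $h:=\Phi(\nabla g)$. Then $h=0$ on $\supp m_j$, and $h=1$ on $E_i$.

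\smallskip\noindent\emph{Step 2: a test function.} Let $\chi$ be the sum of $\rho(\bZ_k)^{-2}\phi_k$ over those $W_k$ which meet $\Lambda_l$, and let
\[z(\bX):=\iint G(\bX,\cdot)\chi .\]
Then $Hz=\chi$, and $\supp\chi$ lies in boundedly many layers. By \eqref{occ}, \eqref{climb} and interior estimates, for small $\kappa$,
\begin{equation}\label{zb}
z+\rho|\nabla z|+\rho^2|z_t|\lesssim1\ \text{ in }\Omega,\qquad z+\rho|\nabla z|\lesssim\kappa^\alpha\ \text{ on }\Lambda(\kappa^2d_l).
\end{equation}
It\^o's formula for $z^2$ gives $2\iint G(\bX,\cdot)|\nabla z|^2\le3\|z\|_\infty^2$. Hence
\begin{equation}\label{ze}
\iint g|\nabla z|^2\lesssim1 .
\end{equation}
Let $D:=\max(D_i,D_j)$, let $\zeta\in C_c^\infty(Q_3)$ be a cutoff equal to $1$ on $Q_2$, and put
\[\varphi:=\zeta\,\varphi_D\,\varphi_{\kappa^2d_l}\,(1-\varphi_{\kappa^2d_{j-1}}).\]
We apply \eqref{dynkin} to $v$, with $\phi=h\varphi z$. Since $m_jh=0$, we get $I+II+III=0$, where
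\begin{gather*}
I:=\iint vh\varphi\chi,\qquad II:=\iint vh\,\big(zH\varphi-2\nabla z\cdot\nabla\varphi\big),\\
III:=\iint v\,\big(\varphi z\,Hh-2\nabla h\cdot\nabla(\varphi z)\big).
\end{gather*}

\smallskip\noindent\emph{Step 3: the choice of $K$ and $\kappa$.} On $E_i\cap E_j\cap\Lambda_l\cap\{\rho\ge2D\}$ we have $h\varphi=1$ and $v\chi\gtrsim1/\rho$. The shadow of $\Lambda_l\cap\{\rho<2D\}$ misses $F_i\cap F_j$, so $[\Lambda_l\cap\{\rho<2D\}]\lesssim1/K$. By \eqref{overlap}, $I\ge c_2$ for all large $K$, where $c_2>0$ does not depend on $K$ or $\kappa$.

Next, $|H\varphi|+|\nabla\varphi|/\rho$ is $O(\rho^{-2})$ on the layers of $D$, $\kappa^2d_l$ and $\kappa^2d_{j-1}$. Elsewhere it is $O(\rho^{-1})$, and it vanishes where $\rho>2\kappa^2$. We estimate the corresponding four parts of $II$ by \eqref{occ} and \eqref{zb}.
\begin{itemize}
\item The layer of $D$ contributes $O(\varpi(K))$, by \eqref{ac}.
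\item The layer of $\kappa^2d_l$ contributes $O(\kappa^\alpha)$, by the second part of \eqref{zb}.
\item The layer of $\kappa^2d_{j-1}$ contributes $O(\kappa^\alpha)$, by \eqref{climb}, since $\rho\le4\kappa^3d_{j-1}$ on $\supp m_j$.
\item The rest contributes $O(\kappa^2)$, by summing over the layers of the constant profiles $2^{-k}\kappa^2$.
\end{itemize}
We fix $K$ large and $\kappa$ small, so that $|II|\le c_2/2$. Then
\begin{equation}\label{low}
|III|\ge c_2/2 .
\end{equation}
From here on, constants may depend on $K$.

\smallskip\noindent\emph{Step 4: square function bounds.} The integrand of $III$ vanishes outside
\[O:=\Omega\cap\supp\varphi\cap\{|\nabla g|\ge\eps_0\}.\]
On $O$ we have $g\gtrsim\rho$, because $g\ge0$ and $|\nabla^2g|\lesssim1/\rho$ nearby. Let $O^*$ be the union of the cubes $Q(\bX,c\rho(\bX))$, $\bX\in O$. By \eqref{deriv}, for small $c$ these cubes do not reach a ceiling, and $g\gtrsim\rho$ on them. So $O$ is a compact subset of $\Omega$, and $O^*\subset\mathcal S(D)\cap V_{j,l}$. In particular $O^*$ misses $\supp m_i$. Put
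\[\mathcal E:=\iint_{O^*}g|\nabla^2g|^2 ,\]
so that $\mathcal E\lesssim1$ by \eqref{energy}. In view of \eqref{low}, it suffices to prove that $|III|\lesssim\mathcal E^{1/2}$.

By \eqref{deriv}, we can fix $s\approx1$, $s\le1$, such that $s|\nabla v|\le\eps_0/2$ on $O$. Let $w$ denote either $g$ or $g+sv$. In both cases $|\nabla w|\ge\eps_0/2$ on $O$, and $w\approx\rho$ on $O^*$. Write $|f|':=\rho|\nabla f|+\rho^2|f_t|$, and let $\|\cdot\|_2$ be the norm of $L^2(O,\rho^{-1}d\bX)$. Then
\begin{gather}
\big\||h|'\big\|_2+\|\rho\nabla^2g\|_2\lesssim\mathcal E^{1/2},\label{sq1}\\
\big\||\varphi|'\big\|_2+\big\||z|'\big\|_2+\big\||\nabla w|'\big\|_2+\|\rho w_t\|_2\lesssim1 .\label{sq2}
\end{gather}
To see \eqref{sq1}, note that $\nabla g_t=-\nabla\lc g$ and that $\nabla^2g$ is adjoint caloric in $O^*$, and use interior estimates and Fubini's theorem. The bound for $\varphi$ follows from Lemma \ref{layer}. For $z$ and $w$, consider first the points of $O$ whose cubes meet $\supp\chi$ or $\supp m_j$. They lie in boundedly many layers, and there we use the pointwise bounds \eqref{zb} and \eqref{deriv}. On the other cubes $z_t=\lc z$ and $w_t=-\lc w$, and interior estimates reduce matters to \eqref{ze} and \eqref{energy}.

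\smallskip\noindent\emph{Step 5: the bound for $III$.} Write $Hh=2h_t-(\partial_t+\lc)h$. Since $\nabla g$ is adjoint caloric on $O^*$, we have $|(\partial_t+\lc)h|\lesssim|\nabla^2g|^2$ there. Also $v\lesssim\rho$ on $O$. By \eqref{sq1} and \eqref{sq2},
\[III=2\iint v\varphi z\,h_t+O(\mathcal E^{1/2}).\]
As $v=s^{-1}((g+sv)-g)$, it is enough to bound $\iint w\varphi z\,h_t$ for the two choices of $w$. Let ${\bf n}:\mathbb R^n\to\mathbb R^n$ be smooth, with ${\bf n}(p)=p/\langle p,p\rangle$ outside the open ball of radius $\eps_0/2$. Put
\[{\bf a}:=\varphi z\,{\bf n}(\nabla w),\qquad\psi:=w^2/2 .\]
Then $w\varphi z={\bf a}\cdot\nabla\psi$ on $O$. Integrating by parts, first in space and then in time, we obtain
\[\iint w\varphi z\,h_t=\iint\Big(\psi_t\,{\bf a}\cdot\nabla h+\psi\,{\bf a}_t\cdot\nabla h-\psi\,h_t\dv{\bf a}\Big).\]
The integrand on the right vanishes off $O$, and on $O$ it is at most
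\[C\rho^{-1}\,|h|'\,\big(\rho|w_t|+|\varphi|'+|z|'+|\nabla w|'\big).\]
By \eqref{sq1}, \eqref{sq2} and the Cauchy-Schwarz inequality, the integral is $O(\mathcal E^{1/2})$. This proves Claim 4, and with it Proposition \ref{pcar} and Theorem \ref{tmain}.
\end{proof}

\end{document}
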